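# Heterogeneous Effects of Multiple Continuous Treatments in Instrumental Variable Models

Claude

*Autonomous unpublished manuscript*

## Abstract

With several endogenous treatments and heterogeneous responses to the instruments, two-stage least squares mixes the effects of different treatments. This paper determines which average effects are identified when the first stage is linear with unit-specific coefficients. It introduces *the determinant-weighted average treatment effect (DATE)*, which weights each unit by the reciprocal of the absolute determinant of its first-stage matrix. The DATE is identified for unrestricted outcome functions under a necessary support condition, and for linear outcomes from any open set of instrument values. Under rich first-stage heterogeneity, no other weighting common to all treatments is identified. With discrete instruments, cross-differences of conditional moments recover the DATE up to an error that is exponentially small in the number of instrument levels. When the first-stage matrices have real eigenvalues, both this error exponent and the exponent of the minimax estimation rate are determined exactly. The results also cover simultaneous equations with random coefficients and any number of equations.

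**Keywords**: Multiple treatments; contamination bias; correlated random coefficients; simultaneous equations; instrumental variable.

## 1 Introduction

With one treatment and a monotone first stage, instrumental variables identify a positively weighted average of causal effects (Imbens and Angrist, 1994; Angrist, Graddy and Imbens, 2000). Many applications involve several treatments, such as the prices of competing goods or the effort levels of a student and her peers. Each instrument then moves several treatments, in proportions that differ across units. The two-stage least squares (2SLS) coefficient on one treatment absorbs the effects of the others, and it can be negative when every causal effect is positive. The question is whether some other feature of the data gives a positively weighted average of each treatment's effect, with zero weight on the remaining effects.

This paper answers the question for continuous treatments $X$ with first stage $X=V+\Pi Z$. The vector $V$ and the matrix $\Pi$ are unit-specific and may depend arbitrarily on the potential outcomes.

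The answer is *the determinant-weighted average treatment effect (DATE)*, whose weights are proportional to $1/|\det\Pi|$. Reweighting the instruments to a uniform distribution makes the treatments behave as if they were randomly assigned in this weighted population. The paper gives conditions for point identification of the DATE and shows that its weights are the only ones that work. As a consequence, it identifies the weighted distribution of each equation's coefficients in a simultaneous system of any size.

The paper then measures the cost of limited variation in the instruments. Suppose that outcomes are linear and the eigenvalues of $\Pi$ lie in $[1-r,1+r]$, and let $\rho=r/(1+\sqrt{1-r^2})$. When each instrument takes $m+1$ values, the worst-case diameter of the identified set is $\rho^m$, up to powers of $m$. With bounded continuous instruments and $n$ observations, the minimax error is $\rho^{(1+o(1))\log n/\log\log n}$. Both lower bounds apply to every weighted average of causal effects.

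### Organization of the Paper

Section 2.1 presents the model. Section 2.2 defines and identifies the DATE, and Section 2.3 establishes uniqueness of its weights. Section 2.4 studies discrete instruments, and Section 2.5 compares the resulting estimands with 2SLS.

Section 3 gives a root-$n$ estimator under the support condition and derives the minimax rate without it. Section 4 covers simultaneous equations and an additional binary treatment. All proofs are in the appendices.

### Related literature

Kirkeboen, Leuven and Mogstad (2016) and Goldsmith-Pinkham, Hull and Kolesár (2024) document how linear estimators mix the effects of different treatments. Borusyak, Hull and Munro (2026) meet the same problem when direct and spillover effects are estimated together. For discrete treatments, Bhuller and Sigstad (2024) show that 2SLS avoids it only if relative responses to the instruments are homogeneous. The DATE does not require this homogeneity. Chernozhukov et al. (2026) identify weighted average derivatives with a nonlinear first stage, but their treatment is scalar. So is that of Chen, Zhang and Cui (2026), who identify dose-response functions under an additivity restriction on the treatment density.

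The literature on correlated random coefficients identifies average effects when first-stage slopes are homogeneous (Heckman and Vytlacil, 1998), or when each first-stage equation has a scalar unobservable (Florens et al., 2008; Imbens and Newey, 2009; Masten and Torgovitsky, 2016). Kasy (2011) shows that control functions fail with random first-stage coefficients. Kasy (2014) proposed to identify unweighted effects of a scalar treatment by inverting each unit's first stage. Hoderlein, Holzmann, Kasy and Meister (2017) showed that this needs further restrictions. Section 2.2 uses the same inversion for a different parameter.

The closest results are those of Hoderlein, Holzmann and Meister (2017) and Masten (2018). Both show that the joint distribution of all random coefficients is not identified. The former study a triangular model with one treatment. The latter identifies marginal distributions of interaction coefficients in two-equation systems and in linear-in-means models. To my knowledge, no positively weighted average of each effect was known to be identified with several treatments and a general random first-stage matrix.

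Several tools come from earlier work. Weighting by the inverse density of an exogenous variable is the special regressor method of Lewbel (2000, 2007). Changes of variables are central to Matzkin (2008) and Berry and Haile (2018), where structural functions are common to all units. Extrapolation from a small support appears in Beran and Millar (1994) and Masten (2018). Lee and Salanié (2018) use cross-derivatives of conditional moments to separate selection margins for discrete treatments, and Wu (2025) uses ratios of cross-differences over rectangles to separate own and peer effects. The lower bounds use moment matching, as in Cai and Low (2011) and Wu and Yang (2020).

## 2 Model

### 2.1 Setting

The researcher observes an outcome $Y\in\mathbb R$, treatments $X\in\mathbb R^K$, and instruments $Z\in\mathbb R^K$, generated by

$$
Y=Y(X),\qquad X=V+\Pi Z. \tag{1}
$$

The potential outcome $Y(x)$ is a random continuous function of $x$. The unobservables $\omega=(V,\Pi,Y(\cdot))$ may be arbitrarily dependent. Covariates and any additional instruments are held fixed. Primes denote transposes, and $e_j$ is the $j$th unit vector. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices.

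A *structure* is a distribution of $\omega$. The distribution of $Z$ is fixed. Two structures are observationally equivalent if they generate the same distribution of $(Y,X,Z)$, and a parameter is identified if it agrees across equivalent structures.

**Assumption 1.** (Random assignment) $Z$ is independent of $\omega$.

Together with (1), Assumption 1 includes the exclusion restriction.

**Assumption 2.** (Relevance) $J\equiv|\det\Pi|$ is positive almost surely, and $\kappa\equiv\mathbb E[1/J]<\infty$.

Assumption 2 is a rank condition for each unit. It does not restrict the signs of the entries of $\Pi$ or of its determinant. The next assumption is imposed only where stated.

**Assumption 3.** (Linear outcome) $Y(x)=U+\beta'x$ for random $U\in\mathbb R$ and $\beta\in\mathbb R^K$.

**Example 1.** (Demand for several goods) Demand and supply are log-linear with market-specific elasticities. Let $X$ be log prices, $Z$ cost shifters, and $Y$ the log quantity of one good. Then $\Pi$ is the market's pass-through matrix. It depends on the own- and cross-price elasticities $\beta$ through the equilibrium conditions.

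**Example 2.** (Study groups) Members of a group choose study hours $X$ according to linear best responses with group-specific coefficients. Each receives a randomized incentive $Z_j$. In equilibrium, every incentive moves everyone's hours, and a member's test score may depend on all hours nonlinearly.

### 2.2 Determinant-Weighted Effects and Identification Strategy

**Definition 1.** (Determinant-weighted average treatment effect) Let $\mathbb P^*$ be the distribution of $\omega$ with density $1/(\kappa J)$ relative to the population, and let $\mathbb E^*$ be its expectation. Whenever the expectations exist, define

$$
\operatorname{DATE}(x^0,x^1)\equiv\mathbb E^*[Y(x^1)-Y(x^0)],
$$

and, under Assumption 3, $\beta^*\equiv\mathbb E^*[\beta]$.

Every unit has positive weight, and the same weights apply to every comparison. Since $\beta^*-\mathbb E[\beta]=\operatorname{Cov}(\beta,1/J)/\kappa$, the DATE equals the unweighted effect whenever the scalar $1/J$ is uncorrelated with the effects.

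Let $\zeta(x)\equiv\Pi^{-1}(x-V)$ be the instrument value that would lead a unit to treatment $x$. For $z\in\mathbb R^K$, let $P_z$ be the population distribution of $(Y(V+\Pi z),V+\Pi z)$. Under Assumption 1, it is the distribution of $(Y,X)$ given $Z=z$. For $x\in\mathbb R^K$, let $Q_x$ be the distribution of $(Y(x),\zeta(x))$ under $\mathbb P^*$.

**Lemma 1.** (Exchanging instruments and treatments) Under Assumption 2, every nonnegative measurable $\varphi$ satisfies

$$
\int\mathbb E[\varphi(\omega,V+\Pi z,z)]\,dz=\kappa\int\mathbb E^*[\varphi(\omega,x,\zeta(x))]\,dx. \tag{2}
$$

Moreover, the family $(P_z)_{z\in\mathbb R^K}$ and the pair $(\kappa,(Q_x)_{x\in\mathbb R^K})$ determine each other.

*Proof.* See Appendix A.1.

When $Z$ has a density $f$ that is positive on an open set $\mathcal Z$ and zero elsewhere, call $x$ *reachable* if $\zeta(x)\in\mathcal Z$ almost surely. All points are reachable if $\mathcal Z=\mathbb R^K$. If $V$ and $\Pi^{-1}$ are bounded, a sufficiently large bounded $\mathcal Z$ makes any given bounded set reachable.

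**Theorem 1.** (Identifying the DATE) Suppose that Assumptions 1 and 2 hold.

1. Let $Z$ have a density as above. If $x$ is reachable, the distribution of $Y(x)$ under $\mathbb P^*$ is identified. For bounded continuous $\varphi$,
$$
\mathbb E^*[\varphi(Y(x))]=\lim_{h\downarrow0}\frac{\mathbb E[\varphi(Y)\mathbf 1\{\|X-x\|\le h\}/f(Z)]}{\mathbb E[\mathbf 1\{\|X-x\|\le h\}/f(Z)]}.
$$
2. Let Assumption 3 hold. Suppose either that $Z$ has support $\mathbb R^K$, or that its support has nonempty interior and $\mathbb E\exp\{\epsilon(\|\Pi\|+\|\Pi'\beta\|)\}<\infty$ for some $\epsilon>0$. Then the joint distribution of $(U,\beta)$ under $\mathbb P^*$ is identified.

*Proof.* See Appendix A.2.

The instrument values that place a unit in a set $B$ of treatments have volume $\operatorname{vol}(B)/J$. This volume differs across units but does not depend on where $B$ lies. After reweighting, the units observed near any two reachable treatment values therefore have the same composition. Linear outcomes allow the same comparison to be made by extrapolation.

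Because $\mathbb P^*$ has the same null sets as the population, Item 2 also identifies the population support of $\beta$.

**Remark 1.** (Nonlinear first stages) The proof of Item 1 only requires each unit's first stage to be an injective $C^1$ map whose absolute Jacobian determinant $J$ does not vary with $z$. An example is $X_1=V_1+\pi_1Z_1$ and $X_2=\psi(Z_1)+\pi_2Z_2$, with an arbitrary unit-specific $C^1$ function $\psi$.

### 2.3 Uniqueness of the Weights

A researcher may prefer equal weights, or weights that favor responsive units. Neither is available when first-stage heterogeneity is rich.

**Assumption 4.** (Rich first stage) $(V,\Pi)$ has a density that is continuous and positive on a connected open set of pairs with invertible $\Pi$, and zero elsewhere.

The open set may be arbitrarily small. In the next theorem, the distribution of $(V,\Pi)$ is treated as known, so the weights may depend on it.

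**Theorem 2.** (Uniqueness) Suppose that Assumptions 1, 2 and 4 hold, and fix the distribution of $(V,\Pi)$. Let $w$ be an integrable function of $(V,\Pi)$, of any sign, with $\mathbb E[w]=1$.

1. Let $Z$ be as in Item 1 of Theorem 1, with $\mathcal Z$ convex, and allow all continuous outcome functions with values in $[0,1]$. For $x^0\ne x^1$, the parameter $\mathbb E[w\{Y(x^1)-Y(x^0)\}]$ is identified if and only if $w=1/(\kappa J)$ almost surely and both points are reachable.
2. Let $K\ge2$, let $\Pi$ be bounded, and let the support of $Z$ have nonempty interior. Allow all linear outcomes with bounded $(U,\beta)$. The vector $\mathbb E[w\beta]$ is identified if and only if $w=1/(\kappa J)$ almost surely.

*Proof.* See Appendix B.

**Remark 2.** (A single coefficient) With linear outcomes, $(Y(te_j),\zeta(te_j))/t$ converges to $(\beta_j,\Pi^{-1}e_j)$ as $t\to\infty$. Under Item 2, the weighted distribution of this pair is therefore identified. The single coefficient $\beta_j$ can thus be averaged with any integrable weight of the form $\psi(\Pi^{-1}e_j)/J$. For $K=1$, this includes equal weights, in agreement with Hoderlein, Holzmann and Meister (2017) and Masten (2018).

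### 2.4 Identification With Discrete Instruments

Suppose that each instrument takes $m+1\ge2$ values and that all combinations have positive probability.

**Assumption 5.** (Bounded heterogeneity) There are a known invertible matrix $M$ and known constants $r\in(0,1)$ and $L\ge2$ such that, with $A\equiv I-M\Pi$, almost surely $\|A\|\le L$, $\|\beta\|\le L$, and

- (a) all eigenvalues of $A$ have modulus at most $r$, or
- (b) all eigenvalues of $A$ lie in $[-r,r]$.

The matrix $M^{-1}$ is a benchmark first stage, and $r$ measures departures from it. The eigenvalues are real, as (b) requires, if $\Pi$ is symmetric and $M$ is symmetric positive definite, or if both are lower triangular. In either case of Assumption 5, $(1-r)^K\le\det(I-A)\le2^K$, so Assumption 2 holds.

Let $W\equiv Z-MX=AZ-MV$. For a multi-index $\alpha$, write $|\alpha|=\sum_j\alpha_j$ and $W^\alpha=\prod_jW_j^{\alpha_j}$. Let $\Delta^\alpha$ take, in each coordinate $j$, the divided difference of order $\alpha_j$ at the first $\alpha_j+1$ levels of $Z_j$. For example, $\Delta^{(1,1)}$ is the cross-difference over a rectangle divided by its area. For $0\le k<m$, define a scalar $H_k$ and a vector $N_k$ by

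$$
H_k\equiv\sum_{|\alpha|=k}\Delta^\alpha\,\mathbb E[W^\alpha\mid Z=\cdot],\qquad
N_{k,j}\equiv\sum_{|\alpha|=k}(\alpha_j+1)\,\Delta^{\alpha+e_j}\,\mathbb E[YW^\alpha\mid Z=\cdot]. \tag{3}
$$

Write $[t^k]F(t)$ for the coefficient of $t^k$ in a power series.

**Lemma 2.** (Cross-differences and determinants) Suppose that Assumptions 1, 3 and 5 hold, and that $(U,V)$ has $m$ finite moments. For $k<m$,

$$
H_k=\mathbb E\left[[t^k]\frac1{\det(I-tA)}\right],\qquad
N_k=\mathbb E\left[[t^k]\frac{(I-tA')^{-1}\Pi'\beta}{\det(I-tA)}\right]. \tag{4}
$$

*Proof.* See Appendix C.1.

At $t=1$, the first function in (4) equals $1/\det(M\Pi)$, and $M'$ times the second equals $\beta/\det(M\Pi)$. The ratio of their expectations is $\beta^*$. Each additional instrument level thus reveals another Taylor coefficient of the numerator and the denominator.

To sum these coefficients, let $\rho\equiv r/(1+\sqrt{1-r^2})$ and set

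$$
\tau(s)=\frac sr,\quad s_0=r\quad\text{in case (a)},\qquad
\tau(s)=\frac{2s}{r(1+s^2)},\quad s_0=\rho\quad\text{in case (b)}.
$$

In both cases $\tau(s_0)=1$. Define $c_{mk}\equiv\sum_{l<m}s_0^l\,[s^l]\tau(s)^k$, which equals one in case (a), and

$$
\beta^{(m)}\equiv\frac{M'\sum_{k<m}c_{mk}N_k}{\max\{\sum_{k<m}c_{mk}H_k,\;2^{-K}\}}. \tag{5}
$$

**Theorem 3.** (Discrete instruments)

1. Under the conditions of Lemma 2,
$$
\|\beta^{(m)}-\beta^*\|\le C\,m^{4K}s_0^{\,m},
$$
where $C$ depends only on $(K,r,L,M)$.
2. Let $K\ge2$ and $M=I$, and set $\delta_m\equiv\rho^m/(2304\,m^{10})$. For any instrument levels, there are two observationally equivalent structures satisfying Assumptions 1, 3 and 5(b) such that $\beta_1=\delta_m/2$ for every unit in one, and $\beta_1=-\delta_m/2$ for every unit in the other. They can be chosen with any prescribed finite number of moments of $(U,V)$.

*Proof.* See Appendices C.2 and D.

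In case (b), with $K\ge2$ and $M=I$, the worst-case diameter of the identified set is therefore $\rho^m$, up to powers of $m$. No other choice of weights improves this exponent, since $\beta_1$ is constant within each structure of Item 2. Every finite support lies in a grid, so no finite support guarantees identification of the sign of a constant effect.

In case (a), the theorem places the diameter between $\rho^m\ge(r/2)^m$ and $r^m$, again up to powers of $m$. I do not determine the exact exponent in that case.

### 2.5 Comparing With Two-Stage Least Squares

Under Assumptions 1 and 3 and the usual moment and rank conditions, the 2SLS estimand is

$$
\beta^{\mathrm{2SLS}}=\mathbb E[\Lambda\beta],\qquad\Lambda=(\mathbb E[\Pi'])^{-1}\Pi'.
$$

The weight matrix $\Lambda$ is diagonal only if every row of $\Pi$ is proportional to its population mean. This parallels the condition of Bhuller and Sigstad (2024). If $M=(\mathbb E[\Pi])^{-1}$, then $\beta^{(1)}=\beta^{\mathrm{2SLS}}$, and the later terms in (5) are successive corrections to 2SLS.

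**Example 3.** (Sign reversal) Let $X_1=Z_1$ and $X_2=V_2+aZ_1+Z_2$, where $a$ equals $0$ or $2$ with equal probability. Let $\beta_1=1$ and $\beta_2=5-2a$. All effects are positive and all first-stage responses are nonnegative, yet $\beta^{\mathrm{2SLS}}=(-1,3)'$.

Here $J=1$, so $\beta^*=\mathbb E[\beta]=(1,3)'$. With $M=I$, we have $H_0=1$, $H_1=0$ and $N_0=(2,3)'$. The cross-difference of $\mathbb E[YW_2\mid Z]$ over a rectangle gives $N_1=(-\mathbb E[a\beta_2],0)'=(-1,0)'$. Case (a) of (5) then yields $\beta^{(2)}=\beta^*$ exactly.

## 3 Estimation and Inference

### 3.1 Reweighted least squares

Consider an i.i.d. sample of size $n$. Suppose that the instrument density $f$ is known, as in an experiment. Let $q$ be a bounded density with compact support consisting of reachable points. Define $\Omega\equiv q(X)/f(Z)$, and write $\tilde x=(1,x')'$.

**Corollary 1.** (Root-$n$ estimation) Suppose that Assumptions 1 and 2 hold, $f$ is bounded away from zero on $\mathcal Z$, and $\mathbb E[Y^2]<\infty$. Let $\hat\theta$ be the coefficient vector from regressing $Y$ on $\tilde X$ with weights $\Omega$. Let $\theta$ minimize $\int(\mathbb E^*[Y(x)]-\tilde x'\theta)^2q(x)\,dx$. With $\Sigma=\mathbb E[\Omega\tilde X\tilde X']$,

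$$
\sqrt n(\hat\theta-\theta)\xrightarrow{d}N\!\left(0,\;\Sigma^{-1}\mathbb E[\Omega^2(Y-\tilde X'\theta)^2\tilde X\tilde X']\Sigma^{-1}\right).
$$

Under Assumption 3, the slope coefficients in $\theta$ equal $\beta^*$.

*Proof.* See Appendix A.3.

### 3.2 Minimax rate with small support

If $V$ is unbounded and $Z$ is bounded, there may be no reachable points. Theorem 1 still identifies $\beta^*$ for linear outcomes, but estimation is much harder.

Let $\mathcal M$ be the class of structures that satisfy Assumptions 1, 3 and 5(b) with $M=I$, together with $\mathbb E\exp\{(U^2+\|V\|^2)/\sigma^2\}\le2$ for a fixed $\sigma>0$.

**Theorem 4.** (Minimax rate) Let $K\ge2$. Suppose that $Z$ has a known density with bounded support, bounded away from zero on some cube. Then

$$
\inf_{\hat\beta}\sup_{\mathcal M}\mathbb E\|\hat\beta-\beta^*\|=\exp\left\{-\big(\log(1/\rho)+o(1)\big)\frac{\log n}{\log\log n}\right\}.
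$$

The lower bound also holds for estimating any weighted average of $\beta_1$ whose weights have mean one.

*Proof.* See Appendix E.

The rate is attained by a sample version of (5) with $m=\lfloor\log n/\log\log n\rfloor$. It is faster than every power of $1/\log n$ and slower than every power of $1/n$. With one treatment, by contrast, 2SLS estimates a positively weighted average at rate $n^{-1/2}$ under the same assumptions.

## 4 Extensions

### 4.1 Simultaneous equations with random coefficients

Consider the system

$$
X=\Gamma X+BZ+\varepsilon,
$$

where $(\Gamma,B,\varepsilon)$ is random and independent of $Z$. The interaction matrix $\Gamma$ has zero diagonal, $B$ is diagonal, and both $I-\Gamma$ and $B$ are invertible almost surely. The reduced form has $\Pi=(I-\Gamma)^{-1}B$, so the weights are proportional to $|\det(I-\Gamma)|/|\det B|$.

**Corollary 2.** (Any number of equations) Suppose that $\mathbb E[|\det(I-\Gamma)|/|\det B|]<\infty$. Suppose also either that $Z$ has full support, or that its support has nonempty interior and $\mathbb E[e^{\epsilon\|\Pi\|}]<\infty$ for some $\epsilon>0$. For every equation $i$, the joint distribution of $(\Gamma_{i\cdot},B_{ii},\varepsilon_i)$ under $\mathbb P^*$ is identified from $(X,Z)$.

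*Proof.* See Appendix A.3.

The result requires neither a linear-in-means structure nor a known network, and coefficients may be dependent across equations. In particular, it identifies the population support of every interaction coefficient.

### 4.2 A binary treatment with unrestricted selection

Add a binary treatment $D=D(S,Z)$ and a binary instrument $S$. Let $X=V(S)+\Pi Z$ and $Y=Y(D,X)$, with bounded outcomes. Suppose that $(S,Z)$ is independent of all unobservables. The selection rule $D(\cdot,\cdot)$ is any unit-specific measurable function. Define

$$
D^c(s,x)\equiv D\big(s,\Pi^{-1}(x-V(s))\big).
$$

This is the unit's take-up under $S=s$ when $Z$ is adjusted to hold the continuous treatments at $x$. Let $q$ be a density on points that are reachable under both values of $S$, and set $\Omega=q(X)/f(Z\mid S)$.

**Corollary 3.** (Controlled local average effect) Suppose that Assumption 2 holds and $D^c(1,x)\ge D^c(0,x)$ almost surely wherever $q(x)>0$. Let $\mathcal C_x$ be the event that the inequality is strict. If $\int\mathbb P^*(\mathcal C_x)q(x)\,dx>0$, then

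$$
\frac{\mathbb E[\Omega Y\mid S=1]-\mathbb E[\Omega Y\mid S=0]}{\mathbb E[\Omega D\mid S=1]-\mathbb E[\Omega D\mid S=0]}
=\frac{\int\mathbb E^*[\{Y(1,x)-Y(0,x)\}\mathbf 1_{\mathcal C_x}]\,q(x)\,dx}{\int\mathbb P^*(\mathcal C_x)\,q(x)\,dx}.
$$

*Proof.* See Appendix A.3.

The reweighted Wald ratio holds $X$ fixed even though $S$ moves $X$ by a different amount for each unit.

## 5 Conclusion

When first stages are linear with random coefficients, instrumental variables identify a positively weighted average of each treatment's effect, free of contamination. Under rich heterogeneity, the determinant weights are the only common weights with this property. Estimation is a weighted regression when treatment values are reachable. Otherwise it requires extrapolation, whose cost is given by Theorems 3 and 4.

Two questions remain. The exact exponent for first stages with complex eigenvalues is not determined. The results also do not cover first stages whose Jacobian determinants vary with the instruments.

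## Reference

Angrist, J., K. Graddy, and G. Imbens (2000). "The Interpretation of Instrumental Variables Estimators in Simultaneous Equations Models with an Application to the Demand for Fish." *Review of Economic Studies* 67.

Beran, R., and P. Millar (1994). "Minimum Distance Estimation in Random Coefficient Regression Models." *Annals of Statistics* 22.

Berry, S., and P. Haile (2018). "Identification of Nonparametric Simultaneous Equations Models with a Residual Index Structure." *Econometrica* 86.

Bhuller, M., and H. Sigstad (2024). "2SLS with Multiple Treatments." *Journal of Econometrics* 242.

Borusyak, K., P. Hull, and E. Munro (2026). "Robust Signal Maximization in Spillover Experiments." arXiv:2607.18601.

Cai, T., and M. Low (2011). "Testing Composite Hypotheses, Hermite Polynomials and Optimal Estimation of a Nonsmooth Functional." *Annals of Statistics* 39.

Chen, S., P. Zhang, and Y. Cui (2026). "Double Machine Learning of Continuous Treatment Effects with Additive Instrumental Variables." arXiv:2601.01471.

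Chernozhukov, V., I. Fernández-Val, W. Newey, and V. Quintas-Martinez (2026). "Local Average Causal Effects with Continuous Treatment and Instrument." arXiv:2612.25527.

Florens, J.-P., J. Heckman, C. Meghir, and E. Vytlacil (2008). "Identification of Treatment Effects Using Control Functions in Models with Continuous, Endogenous Treatment and Heterogeneous Effects." *Econometrica* 76.

Goldsmith-Pinkham, P., P. Hull, and M. Kolesár (2024). "Contamination Bias in Linear Regressions." *American Economic Review* 114.

Heckman, J., and E. Vytlacil (1998). "Instrumental Variables Methods for the Correlated Random Coefficient Model." *Journal of Human Resources* 33.

Hoderlein, S., H. Holzmann, M. Kasy, and A. Meister (2017). "Corrigendum: Instrumental Variables with Unrestricted Heterogeneity and Continuous Treatment." *Review of Economic Studies* 84.

Hoderlein, S., H. Holzmann, and A. Meister (2017). "The Triangular Model with Random Coefficients." *Journal of Econometrics* 201.

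Imbens, G., and J. Angrist (1994). "Identification and Estimation of Local Average Treatment Effects." *Econometrica* 62.

Imbens, G., and W. Newey (2009). "Identification and Estimation of Triangular Simultaneous Equations Models Without Additivity." *Econometrica* 77.

John, F. (1938). "The Ultrahyperbolic Differential Equation with Four Independent Variables." *Duke Mathematical Journal* 4.

Kasy, M. (2011). "Identification in Triangular Systems Using Control Functions." *Econometric Theory* 27.

Kasy, M. (2014). "Instrumental Variables with Unrestricted Heterogeneity and Continuous Treatment." *Review of Economic Studies* 81.

Kirkeboen, L., E. Leuven, and M. Mogstad (2016). "Field of Study, Earnings, and Self-Selection." *Quarterly Journal of Economics* 131.

Lee, S., and B. Salanié (2018). "Identifying Effects of Multivalued Treatments." *Econometrica* 86.

Lewbel, A. (2000). "Semiparametric Qualitative Response Model Estimation with Unknown Heteroscedasticity or Instrumental Variables." *Journal of Econometrics* 97.

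Lewbel, A. (2007). "Endogenous Selection or Treatment Model Estimation." *Journal of Econometrics* 141.

MacMahon, P. (1915). *Combinatory Analysis*, Vol. I. Cambridge University Press.

Masten, M. (2018). "Random Coefficients on Endogenous Variables in Simultaneous Equations Models." *Review of Economic Studies* 85.

Masten, M., and A. Torgovitsky (2016). "Identification of Instrumental Variable Correlated Random Coefficients Models." *Review of Economics and Statistics* 98.

Matzkin, R. (2008). "Identification in Nonparametric Simultaneous Equations Models." *Econometrica* 76.

Rivlin, T. (1990). *Chebyshev Polynomials*, 2nd ed. Wiley.

Wu, H. (2025). "Unobserved Heterogeneous Spillover Effects in Instrumental Variable Models." arXiv:2511.22643.

Wu, Y., and P. Yang (2020). "Optimal Estimation of Gaussian Mixtures via Denoised Method of Moments." *Annals of Statistics* 48.

# Appendices

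## A Proof of Identification for the DATE

### A.1 Exchanging instruments and treatments

For fixed $\omega$, substitute $x=V+\Pi z$, so that $z=\zeta(x)$ and $dz=dx/J$. Taking expectations and applying Tonelli's theorem gives (2). In particular,

$$
P_z(dy,dx)\,dz=\kappa\,Q_x(dy,dz)\,dx
$$

as measures on triples $(y,x,z)$.

Both $z\mapsto P_z$ and $x\mapsto Q_x$ are weakly continuous, by continuity of $Y(\cdot)$ and dominated convergence. Given $(P_z)$, the mass of $\{x\in[0,1]^K\}$ determines $\kappa$. Disintegration then determines $Q_x$ for almost every $x$, and continuity determines it for every $x$. The converse follows by disintegrating in $z$. ∎

### A.2 Identifying the weighted distributions

*Item 1.* By Assumption 1 and (2), the numerator equals

$$
\kappa\int_{\|v-x\|\le h}\mathbb E^*[\varphi(Y(v))\mathbf 1\{\zeta(v)\in\mathcal Z\}]\,dv.
$$

Since $\mathcal Z$ is open and $\zeta(x)\in\mathcal Z$ almost surely, the integrand tends to $\mathbb E^*[\varphi(Y(x))]$ as $v\to x$, by dominated convergence. The denominator is the same expression with $\varphi=1$.

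*Item 2.* For fixed $(s,t)\in\mathbb R\times\mathbb R^K$, the characteristic function of $P_z$ is

$$
\mathbb E\big[e^{isU+i(s\beta+t)'V}\,e^{i(s\beta+t)'\Pi z}\big].
$$

It is continuous in $z$, so it is identified on the support of $Z$. Under the exponential moment condition, it is holomorphic on the strip $\|\operatorname{Im}z\|<\epsilon/(1+|s|+\|t\|)$. Its values on an open subset of $\mathbb R^K$ then determine it on all of $\mathbb R^K$.

Under either support condition, every $P_z$ is thus identified. Lemma 1 identifies every $Q_x$, and hence $\mathbb E^*[e^{i(sU+sx'\beta)}]$ for all $(s,x)$. The points $(s,sx)$ are dense in $\mathbb R^{K+1}$, so the characteristic function of $(U,\beta)$ under $\mathbb P^*$ is identified. ∎

### A.3 Proofs of the corollaries

If $q$ is a density on reachable points, (2) gives

$$
\mathbb E[\Omega\,\varphi(\omega,X)]=\kappa\int\mathbb E^*[\varphi(\omega,x)]\,q(x)\,dx. \tag{6}
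$$

*Corollary 1.* By (6), $\Sigma=\kappa\int\tilde x\tilde x'q(x)\,dx$ is positive definite, and $\mathbb E[\Omega\tilde XY]=\kappa\int\tilde x\,\mathbb E^*[Y(x)]q(x)\,dx$. Also, $\int\mathbb E^*[Y(x)^2]q(x)\,dx<\infty$. Hence $\theta$ is well defined and $\mathbb E[\Omega\tilde X(Y-\tilde X'\theta)]=0$.

The variables $\Omega\tilde X$ and $\Omega\tilde X\tilde X'$ are bounded, so the law of large numbers and the central limit theorem give the stated limit. Under Assumption 3, $U+\beta'x$ is $\mathbb P^*$-integrable at $K+1$ affinely independent points. So $(U,\beta)$ is integrable, and $\mathbb E^*[Y(x)]=\mathbb E^*[U]+x'\beta^*$.

*Corollary 2.* Define a linear outcome with $\beta=(e_i-\Gamma_{i\cdot}')/B_{ii}$ and $U=-\varepsilon_i/B_{ii}$. Equation $i$ says that $U+\beta'X=Z_i$, so this outcome is observed. Since $\Pi'\beta=e_i$, Item 2 of Theorem 1 applies. Finally, $B_{ii}=1/\beta_i$, $\varepsilon_i=-U/\beta_i$, and $\Gamma_{ij}=-\beta_j/\beta_i$ for $j\ne i$.

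*Corollary 3.* Given $S=s$, we have $D=D^c(s,X)$ and $Y=Y(D^c(s,X),X)$. Apply (6) conditionally on $S=s$, with $\omega$ collecting all unobservables. The weights $1/J$ are the same for both values of $s$. Subtract the two identities and use $D^c(1,x)-D^c(0,x)=\mathbf 1_{\mathcal C_x}$. ∎

## B Proof of Uniqueness of the Weights

Sufficiency follows from Theorem 1. For necessity, write $\zeta(x)=C\tilde x$, where $C=(-\Pi^{-1}V,\Pi^{-1})$ has columns indexed by $0,\dots,K$. The map $(V,\Pi)\mapsto C$ is a diffeomorphism. Under $\mathbb P^*$, $C$ therefore has a density $p^*$ that is continuous and positive on a connected open set $\mathcal O$, and zero elsewhere.

Put $u=\kappa Jw$, viewed as a function of $C$. Then $\mathbb E[w\,\cdot\,]=\mathbb E^*[u\,\cdot\,]$, $\mathbb E^*[u]=1$, and $u$ is locally integrable on $\mathcal O$. To prove $u=1$ almost everywhere, it suffices to show that all its first distributional derivatives vanish.

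### B.1 Unrestricted outcomes

For $i,l\in\{1,\dots,K\}$, let $\mathcal L_{il}(x)=\partial_{C_{il}}-x_l\partial_{C_{i0}}$. This operator annihilates smooth functions of $C\tilde x$. Take $\xi\in C_c^\infty(\mathcal O)$ and a compactly supported continuous $\chi:\mathbb R^K\to[0,1]$ with $\chi(x^1)=1$ and $\chi(x^0)=0$. Define

$$
\eta(x,C)=\epsilon\,\chi(x)\,\frac{\mathcal L_{il}(x)\xi(C)}{p^*(C)},
$$

with $\epsilon>0$ small enough that $|\eta|\le1/2$.

Let $F_\eta$ be the distribution function with density $1+\eta(2y-1)$ on $[0,1]$. Its mean is $1/2+\eta/6$. Set $Y(x)=F^{-1}_{\eta(x,C)}(R)$, where $R$ is uniform and independent of $C$. This outcome is continuous in $x$.

Integration by parts gives $\mathbb E^*[\eta(x,C)\varphi(C\tilde x)]=0$ for every smooth $\varphi$. Hence every $Q_x$ is the same as for $\epsilon=0$, and Lemma 1 makes the two structures observationally equivalent. Their weighted contrasts differ by

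$$
\frac\epsilon6\int u\,\mathcal L_{il}(x^1)\xi\,dC.
$$

Identification therefore requires $\mathcal L_{il}(x^1)u=0$ for all $i,l$. Exchanging the two points gives $\mathcal L_{il}(x^0)u=0$. Subtracting at an index $l$ with $x_l^0\ne x_l^1$ shows that $\partial_{C_{i0}}u=0$ for all $i$. Then $\partial_{C_{il}}u=0$ for all $i,l$, so $u=1$.

Now let $w=1/(\kappa J)$, and suppose that $x^1$ is not reachable. The vector $\zeta(x^1)$ has a density, and the boundary of the convex set $\mathcal Z$ is null. Thus $\operatorname{dist}(\zeta(x^1),\mathcal Z)>0$ with positive probability. The outcome

$$
Y(x)=\chi(x)\min\{1,\operatorname{dist}(\zeta(x),\mathcal Z)\}
$$

is observationally equivalent to the zero outcome, because $\zeta(X)=Z\in\mathcal Z$. Its weighted contrast is positive, so identification fails. The argument for $x^0$ is symmetric. ∎

### B.2 Linear outcomes

Write $b=(b_0,\dots,b_K)'=(U,\beta')'$. Start from the structure in which $b$ is uniform on $[-1,1]^{K+1}$ and independent of $C$. Fix $i,j\ge1$ and $l\in\{0,\dots,K\}\setminus\{j\}$, and consider the operator of John (1938),

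$$
\mathcal L=\partial_{b_j}\partial_{C_{il}}-\partial_{b_l}\partial_{C_{ij}}.
$$

By the chain rule, it annihilates smooth functions of $(b'\tilde x,C\tilde x)$ for every $x$.

Take $\xi\in C_c^\infty(\mathcal O)$ and $\psi\in C_c^\infty((-1,1)^{K+1})$ with $\int\psi=1$. Add $\epsilon\mathcal L[\psi(b)\xi(C)]$ to the density of $(b,C)$ under $\mathbb P^*$. For small $\epsilon$, the result is a density with the same marginal for $C$. Multiplying by $\kappa J$ therefore defines a structure with the prescribed first stage. Integration by parts shows that every $Q_x$ is unchanged, so the two structures are observationally equivalent.

Since $\int b_j\partial_{b_j}\psi=-1$ and $\int b_j\partial_{b_l}\psi=0$, the parameter $\mathbb E[w\beta_j]$ changes by $-\epsilon\int u\,\partial_{C_{il}}\xi\,dC$. Its identification requires $\partial_{C_{il}}u=0$ for all $i$ and all $l\ne j$. Taking $j=1$ and $j=2$ covers every $l$, so $u=1$. ∎

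## C Proof of the Upper Bound With Discrete Instruments

### C.1 Cross-differences and determinants

If a polynomial $p$ has total degree at most $|\alpha|$, then $\Delta^\alpha p=[z^\alpha]p$. Indeed, $\Delta^\alpha z^\alpha=1$, and every other monomial has degree below $\alpha_j$ in some coordinate $j$.

For a fixed unit and $|\alpha|=k$, $W^\alpha$ is a polynomial in $z$ of degree at most $k$, with degree-$k$ part $(Az)^\alpha$. Similarly, $YW^\alpha$ has degree at most $k+1$, with degree-$(k+1)$ part $(v'z)(Az)^\alpha$, where $v=\Pi'\beta$.

The master theorem of MacMahon (1915) states that, for any square matrix $A$, $[z^\alpha](Az)^\alpha$ is the coefficient of $t_1^{\alpha_1}\cdots t_K^{\alpha_K}$ in $1/\det(I-\operatorname{diag}(t_1,\dots,t_K)A)$. Setting all $t_j=t$ gives

$$
\sum_{|\alpha|=k}[z^\alpha](Az)^\alpha=[t^k]\frac1{\det(I-tA)}. \tag{7}
$$

Apply (7) at order $k+1$ to $A+se_jv'$, and differentiate at $s=0$. This yields

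$$
\sum_{|\alpha|=k}(\alpha_j+1)\,[z^{\alpha+e_j}](v'z)(Az)^\alpha=[t^{k+1}]\frac{t\,v'(I-tA)^{-1}e_j}{\det(I-tA)}.
$$

Taking expectations of both identities and using Assumption 1 proves Lemma 2. ∎

### C.2 Summing the series

Let $F(t)$ be either $1/\det(I-tA)$ or an entry of $(I-tA)^{-1}/\det(I-tA)$. I first show that $F\circ\tau$ is holomorphic on $|s|<1$, with

$$
|F(\tau(s))|\le C(1-|s|)^{-4K}. \tag{8}
$$

In case (a), $|\det(I-sA/r)|\ge(1-|s|)^K$ and the adjugate is bounded, which gives (8).

In case (b), let $G(s)=(1+s^2)I-2sA/r$, and write the eigenvalues of $A$ as $r\cos\theta_j$. Then

$$
|\det G(s)|=\prod_j|1-se^{i\theta_j}|\,|1-se^{-i\theta_j}|\ge(1-|s|)^{2K}.
$$

The function $F(\tau(s))$ is either $(1+s^2)^K/\det G(s)$ or an entry of $(1+s^2)^{K+1}\operatorname{adj}G(s)/(\det G(s))^2$. This gives (8) again.

For $l\ge1$, Cauchy's estimate on $|s|=l/(l+1)$ yields $|[s^l]F(\tau(s))|\le eC(l+1)^{4K}$. Since $\tau(0)=0$,

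$$
\sum_{k<m}c_{mk}[t^k]F(t)=\sum_{l<m}s_0^l\,[s^l]F(\tau(s)).
$$

The full series on the right sums to $F(\tau(s_0))=F(1)$. Its tail is at most a constant times $m^{4K}s_0^m$.

Define $\bar H=\mathbb E[1/\det(I-A)]$ and $\bar N=\mathbb E[\beta/\det(I-A)]$. Then $\bar H\ge2^{-K}$ and $\beta^*=\bar N/\bar H$. The vector $\Pi'\beta$ is bounded, and $M'(I-A')^{-1}\Pi'=I$. By Lemma 2, the numerator and the untruncated denominator of (5) are therefore within a constant times $m^{4K}s_0^m$ of $\bar N$ and $\bar H$. For any vector $N$ and scalar $H$,

$$
\left\|\frac{N}{\max\{H,2^{-K}\}}-\beta^*\right\|\le2^K\big(\|N-\bar N\|+L|H-\bar H|\big). \tag{9}
$$

This proves Item 1 of Theorem 3. ∎

## D Proof of the Lower Bound With Discrete Instruments

Write $\delta=\delta_m$. For $d\in\{0,\delta\}$, consider structures with $X_j=Z_j$ for $j\ne2$, and

$$
X_2=V_2+\pi_1Z_1+\pi_2Z_2,\qquad Y=U+dX_1+bX_2.
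$$

The slopes $(b,\pi_1,\pi_2)$ lie in $\mathcal B=[-1,1]^2\times[1-r,1+r]$. The eigenvalues of $A$ are $0$ and $1-\pi_2$, and both $\|A\|$ and $\|\beta\|$ are at most $\sqrt2$. Hence Assumption 5(b) holds.

Given $Z=z$, the pair $(Y,X_2)'$ equals $R+z_1a_1^d+z_2a_2$, where

$$
R=\begin{pmatrix}U+bV_2\\V_2\end{pmatrix},\qquad a_1^d=\begin{pmatrix}d+b\pi_1\\\pi_1\end{pmatrix},\qquad a_2=\begin{pmatrix}b\pi_2\\\pi_2\end{pmatrix}.
$$

A joint distribution of the slopes and $R$ specifies a structure. It suffices to construct equivalent structures with $d=0$ and $d=\delta$, because subtracting $\delta X_1/2$ from $Y$ then gives the theorem.

### D.1 Matching the moments of the slopes

For $\alpha\in\{0,\dots,m\}^2$ and $k=|\alpha|$, define polynomials $p^d_{\alpha l}(b,\pi)$ by

$$
(t'a_1^d)^{\alpha_1}(t'a_2)^{\alpha_2}=\sum_{l=0}^kt_1^lt_2^{k-l}\,p^d_{\alpha l}(b,\pi),\qquad t\in\mathbb R^2. \tag{10}
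$$

**Lemma 3.** (Moment matching) Let $\mu_\delta$ be uniform on $\mathcal B$. There is a probability measure $\mu_0$, with density between $1/2$ and $3/2$ relative to $\mu_\delta$, such that $\int p^0_{\alpha l}\,d\mu_0=\int p^\delta_{\alpha l}\,d\mu_\delta$ for all $(\alpha,l)$.

*Proof.* The polynomials $p^0_{\alpha l}=\binom klb^l\pi^\alpha$ are linearly independent. Let $\mathcal P$ be their span. Its elements have degree at most $2m$ in $b$ and at most $m$ in each $\pi_j$. Define a linear map $T$ on $\mathcal P$ by $Tp^0_{\alpha l}=p^\delta_{\alpha l}$. I claim that

$$
(Tp-p)(b,\pi)=\sum_{j\ge1}\frac{\delta^j}{j!\,(j-1)!}\int_0^1(1-s)^{j-1}\,(\partial_b^j\partial_{\pi_1}^jp)(b,s\pi)\,ds. \tag{11}
$$

The polynomials $p=(t_1b+t_2)^k\pi^\alpha$ span $\mathcal P$, so it suffices to check (11) for them. For $j\le\alpha_1$, use $\int_0^1(1-s)^{j-1}s^{k-j}ds=(j-1)!(k-j)!/k!$. The $j$th term on the right then equals

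$$
\binom{\alpha_1}j(t_1\delta)^j(t_1b+t_2)^{k-j}\pi_1^{\alpha_1-j}\pi_2^{\alpha_2}.
$$

Terms with $j>\alpha_1$ vanish. These are the terms with $j\ge1$ in the binomial expansion of $Tp=(t'a_1^\delta)^{\alpha_1}(t'a_2)^{\alpha_2}$, which proves (11).

I use three classical inequalities for a polynomial $h$ of degree at most $\nu$, with norms taken on $[-1,1]$:

- Markov's inequality gives $\|\partial h\|_\infty\le\nu^2\|h\|_\infty$.
- Chebyshev's growth bound gives $|h(y)|\le(|y|+\sqrt{y^2-1})^\nu\|h\|_\infty$ for real $|y|\ge1$.
- The sup norm satisfies $\|h\|_\infty\le(\nu+1)^2\cdot\frac12\int_{-1}^1|h|$.

The first two are in Rivlin (1990). The third follows by expanding $h$ in Legendre polynomials, which are bounded by one, and using $\sum_{j\le\nu}(2j+1)=(\nu+1)^2$.

In (11), $|s\pi_1|\le1$ and $|s\pi_2-1|/r\le1/r$. Only the last coordinate can leave $\mathcal B$, and $1/r+\sqrt{1/r^2-1}=1/\rho$. With sup norms on $\mathcal B$, the first two inequalities give

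$$
\|Tp-p\|_\infty\le\rho^{-m}\sum_{j\ge1}\frac{(4m^4\delta)^j}{(j!)^2}\|p\|_\infty\le8m^4\delta\rho^{-m}\|p\|_\infty,
$$

since $4m^4\delta\le1$. The third, applied in each coordinate, gives

$$
\|p\|_\infty\le(2m+1)^2(m+1)^4\int|p|\,d\mu_\delta\le144m^6\int|p|\,d\mu_\delta.
$$

By the choice of $\delta$, the functional $p\mapsto\int(Tp-p)\,d\mu_\delta$ has norm at most $1/2$ on $\mathcal P\subset L^1(\mu_\delta)$. By the Hahn–Banach theorem, it equals $\int p\eta\,d\mu_\delta$ for some $\eta$ with $|\eta|\le1/2$. Taking $p=1$ shows that $\int\eta\,d\mu_\delta=0$. Set $d\mu_0=(1+\eta)\,d\mu_\delta$. ∎

### D.2 Matching the full distributions

*Step 1: Correcting the characteristic function near zero.* The divided difference of order $\nu$ of $z\mapsto e^{iuz}$, at fixed real nodes, equals $(iu)^\nu$ times an entire power series in $iu$. This series has real coefficients and constant term $1/\nu!$. By (10),

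$$
\Delta^\alpha e^{it'(z_1a_1^d+z_2a_2)}=i^k\,G^d_\alpha(t)\sum_lt_1^lt_2^{k-l}p^d_{\alpha l}, \tag{12}
$$

where $G_\alpha^d$ is smooth in $t$ and the slopes, $G^d_\alpha(0)=1/(\alpha_1!\alpha_2!)$, and $G_\alpha^d(-t)=\overline{G_\alpha^d(t)}$.

Seek $q_t$ in the complex span of $\mathcal P$ such that, for all $(\alpha,l)$,

$$
\int(1+q_t)\,p^0_{\alpha l}\,G^0_\alpha(t)\,d\mu_0=\int p^\delta_{\alpha l}\,G^\delta_\alpha(t)\,d\mu_\delta. \tag{13}
$$

This is a square linear system for the coefficients of $q_t$. At $t=0$, its matrix is the Gram matrix of the $p^0_{\alpha l}$ under $\mu_0$, with rescaled rows. It is invertible because $\mu_0$ has a positive density on $\mathcal B$. Lemma 3 gives $q_0=0$. On some ball $\|t\|<t_0$, the system therefore has a unique solution, which is smooth in $t$. Uniqueness implies $q_{-t}=\overline{q_t}$.

*Step 2: Constructing the intercepts.* Let $\nu$ be the required number of moments, and let hats denote Fourier transforms with kernel $e^{it'v}$. Take a Schwartz probability density on $\mathbb R^2$ whose transform is supported in the unit ball. The normalized square of a real Schwartz function with transform supported in the ball of radius $1/2$ is one example.

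Let $g$ be its convolution with the density proportional to $(1+\|v\|)^{-\nu-3}$. Then $g$ has $\nu$ finite moments, $\hat g$ is supported in the unit ball, and

$$
g(v-y)\le(1+\|y\|)^{\nu+3}g(v)\qquad\text{for all }v,y. \tag{14}
$$

Inequality (14) holds for the second density by the triangle inequality, and convolution preserves it.

Let $\chi$ be smooth, real and even, equal to one on the unit ball and zero outside the ball of radius two. For $\epsilon<t_0/2$, define $h_\epsilon$ by $\hat h_\epsilon(t)=\chi(t)q_{\epsilon t}$. This is a real Schwartz function that depends on the slopes. Since $q_0=0$, it integrates to zero. For the same reason, it tends to zero in the Schwartz topology as $\epsilon\to0$, uniformly on $\mathcal B$. By (14), for small $\epsilon$,

$$
|(h_\epsilon*g)(v)|\le g(v)\int|h_\epsilon(y)|(1+\|y\|)^{\nu+3}dy\le g(v)/2.
$$

Thus $g+h_\epsilon*g$ is a probability density for every value of the slopes, and it is bounded by $3g/2$. Define the two structures as follows.

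- For $d=\delta$, draw the slopes from $\mu_\delta$, and draw $\epsilon R$ independently from $g$.
- For $d=0$, draw the slopes from $\mu_0$, and then draw $\epsilon R$ from $g+h_\epsilon*g$.

In both structures, $(U,V)$ has $\nu$ finite moments.

*Step 3: Observational equivalence.* Given $Z=z$, the characteristic functions of $(Y,X_2)$ are

$$
\hat g(t/\epsilon)\int e^{it'(z_1a_1^\delta+z_2a_2)}d\mu_\delta
\qquad\text{and}\qquad
\hat g(t/\epsilon)\int(1+q_t)\,e^{it'(z_1a_1^0+z_2a_2)}d\mu_0
$$

for $\|t\|\le\epsilon$. Both vanish for $\|t\|>\epsilon$. By (12) and (13), their divided differences agree for every $\alpha\in\{0,\dots,m\}^2$. Newton's interpolation formula shows that they agree at every grid point. The other treatments equal their instruments, so the structures are observationally equivalent. ∎

## E Proof of the Minimax Rate

Constants $C$ in this appendix do not depend on $m$, $n$, or the structure.

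### E.1 Upper bound

Let $\mathsf P_j$ be the Legendre polynomial of degree $j$, with leading coefficient $\lambda_j=2^{-j}\binom{2j}j\le2^j$. Under the uniform distribution on $[-1,1]$, the function $(2j+1)\lambda_j\mathsf P_j$ has inner product one with $z^j$ and zero with lower powers.

Take products across coordinates, rescale to the cube in the theorem, and divide by $f$. This gives known functions $\ell_\alpha$, supported on the cube, such that $|\ell_\alpha|\le C^{|\alpha|+1}$ and

$$
\mathbb E[p(Z)\ell_\alpha(Z)]=[z^\alpha]p
$$

for every polynomial $p$ of total degree at most $|\alpha|$.

In (3), replace the two divided differences by the sample means of $W^\alpha\ell_\alpha(Z)$ and $YW^\alpha\ell_{\alpha+e_j}(Z)$. By Appendix C.1, the resulting statistics are unbiased for the right sides of (4). Let $\hat\beta$ be the corresponding version of (5).

Both $|Y|$ and $\|W\|$ are at most $C(1+|U|+\|V\|)$. The tail condition gives $\mathbb E[(1+|U|+\|V\|)^{2m}]\le C^mm^m$. There are at most $C^m$ terms, and Cauchy's estimate on $|s|=\rho$ gives $|c_{mk}|\le C^m$. By Appendix C.2 and (9),

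$$
\mathbb E\|\hat\beta-\beta^*\|\le C^mm^{m/2}n^{-1/2}+Cm^{4K}\rho^m.
$$

Take $m=\lfloor\log n/\log\log n\rfloor$. For large $n$, $m\log m-\log n\le-m\log\log\log n$. The first term is then at most $(C/\sqrt{\log\log n})^m=o(\rho^m)$, which proves the upper bound.

### E.2 Lower bound

Use the model of Appendix D with the slope distributions of Lemma 3. In both structures, now take $R\sim N(0,\sigma_0^2I_2)$, independent of the slopes. Since $U^2+\|V\|^2\le3\|R\|^2$, both belong to $\mathcal M$ for a small fixed $\sigma_0$.

Fix $z$ in the support of $Z$. By Lemma 3 and (10), the two distributions of $(z_1a_1^d+z_2a_2)/\sigma_0$ have equal moments through order $m$. Subtract their common mean, and call the resulting distributions $\nu_0$ and $\nu_\delta$. They are supported in a ball whose radius $\bar r$ does not depend on $z$ or $m$.

Let $\phi$ be the standard bivariate normal density and $f_d=\phi*\nu_d$. Up to a common affine transformation, $f_d$ is the density of $(Y,X_2)$ given $Z=z$. Jensen's inequality gives $f_0\ge e^{-\bar r^2/2}\phi$. Also, $\int\phi(y-u)\phi(y-v)/\phi(y)\,dy=e^{u'v}$. With $\nu=\nu_\delta-\nu_0$,

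$$
\int\frac{(f_\delta-f_0)^2}{f_0}
\le e^{\bar r^2/2}\iint e^{u'v}\,d\nu(u)\,d\nu(v)
\le4e^{\bar r^2/2}\sum_{k>m}\frac{\bar r^{2k}}{k!}
\le\frac{C^m}{m!}.
$$

The middle inequality holds because the terms of order at most $m$ integrate to zero. Averaging over $Z$ gives the same bound for the chi-squared divergence of one observation.

Fix $\epsilon>0$ and take $m=\lceil(1+\epsilon)\log n/\log\log n\rceil$. Then $nC^m/m!\to0$. The chi-squared divergence between the two samples is at most $(1+C^m/m!)^n-1$, so their total variation distance $\mathrm{TV}_n$ tends to zero.

Every weighted average of $\beta_1$ equals $0$ in one structure and $\delta_m$ in the other. For any estimator $\hat\beta_1$,

$$
\mathbb E_0|\hat\beta_1|+\mathbb E_\delta|\hat\beta_1-\delta_m|\ge\delta_m(1-\mathrm{TV}_n).
$$

The minimax risk is thus at least $(1/2-o(1))\delta_m=\rho^{(1+\epsilon+o(1))\log n/\log\log n}$. Letting $\epsilon\downarrow0$ completes the proof. ∎
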